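\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Stable and generic blow-up for nonlocal NLS equations]{Nonlocal nonlinear Schr\"odinger equations with zero and nonzero boundary conditions: stable and generic blow-up without integrability}
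\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the nonlocal equation
\[
iq_t(t,x)+\Delta q(t,x)+f\bigl(q(t,x)\bar q(t,-x)\bigr)q(t,x)=0,\qquad x\in\R^d,
\]
where $f$ is a real polynomial of degree $p\ge1$. For every $d$ and every $f$ we prove that an open set of initial data leads to blow-up at isolated points, with rate $(T-t)^{-1/p}$ and an explicit profile. For $d=1$, under a nondegeneracy condition on $f$, we prove that the smooth finite-energy data with a global solution are nowhere dense. This holds for asymmetric, symmetric and zero boundary conditions, in particular for the integrable focusing equation with $q\to\pm Ae^{-2iA^2t}$ as $x\to\pm\infty$. Both results follow from a stability theorem for complex singularities that cross the real domain. It requires neither integrability nor analyticity of the perturbed data.
\end{abstract}

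\maketitle

\section{Introduction}

This paper is about the formation of singularities in the initial value problem
\begin{subequations}\label{ivp}
\begin{align}
&iq_t(t,x)+\Delta q(t,x)+f\bigl(q(t,x)\bar q(t,-x)\bigr)q(t,x)=0,\qquad x\in\R^d,\label{nnls}\\
&q(0,x)=q_0(x),
\end{align}
where $f(\rho)=f_p\rho^p+\dots+f_0$ is a real polynomial of degree $p\ge1$. For $d=1$ we pay special attention to the boundary conditions
\begin{equation}\label{bc}
q(t,x)\to q_\pm\ \text{ as }x\to\pm\infty,\qquad (q_+,q_-)\in\{(A,-A),\,(A,A),\,(0,0)\},\quad A>0.
\end{equation}
\end{subequations}
Multiplying $q$ by a phase linear in $t$ changes $f_0$. When \eqref{bc} is imposed we use this to arrange $f(\rho_0)=0$, where $\rho_0=q_+q_-$.

\subsubsection*{The NNLS equation}
For $d=p=1$, \eqref{nnls} is the integrable nonlocal nonlinear Schr\"odinger (NNLS) equation of Ablowitz and Musslimani \cite{AM}. Even and odd solutions of \eqref{nnls} solve local NLS equations. For other solutions the conserved mass and energy have no sign and control no norm. Indeed, the NNLS equation has explicit solitons, breathers and rogue waves that become infinite at isolated points \cite{AM,Sa,YY}.

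\subsubsection*{Initial value problems}
Inverse scattering for the NNLS equation on a nonzero background goes back to \cite{ALM}. Boutet de Monvel, Rybalko and Shepelsky \cite{BRS} found the large-time behavior for the asymmetric conditions $q_\pm=\pm A$, which here means $f(\rho)=2(\rho+A^2)$. Their data converge exponentially and satisfy spectral assumptions. Whether a solution survives to large times is not addressed there, and this question is our starting point.

On the zero background, global existence is known for localized data that are small in $L^1$ \cite{ZF,Ta} and for data with one-sided Fourier support \cite{CLW}. Genoud \cite{Ge} used explicit solitons to show that data small in $H^s$ can blow up and that the standing wave is unstable; see also \cite{TT}. The closest work to ours is \cite{RS}. There Rybalko and Shepelsky treat perturbations of multisolitons and locate their blow-up points through a Riemann--Hilbert problem.

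\subsubsection*{Blow-up}
These blow-up results rest on the integrability of the case $d=p=1$. They leave open whether the singularities are a robust feature of nonlocal equations, and whether they are typical. We prove the following.
\begin{enumerate}[(I)]
\item For every $d$, every $f$ and every background, there is a nonempty open set of data, in a Sobolev topology, whose solutions blow up at a pair of points $\pm x_*$. In suitable orthonormal coordinates $(x_1,x')$ centered at $x_*$,
\[
q(t,x)\sim a_1\bigl(x_1+b(t-T)+x'\cdot Qx'\bigr)^{-1/p},\qquad \Im b>0,\quad \Im Q<0.
\]
Moreover, any solution whose blow-up is caused by a nondegenerate complex singularity of this form is stable (Theorem \ref{thm:stable}).
\item Let $d=1$ and $3f'(\rho_0)+\rho_0f''(\rho_0)\ne0$. Then every smooth finite-energy datum for \eqref{ivp} with a global solution is a limit of data that blow up stably in this way. Hence blow-up occurs on an open dense set (Theorem \ref{thm:generic}). This covers the problem studied in \cite{BRS}.
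\end{enumerate}
In (I) the nonlinearity may have either sign, and it may be mass-subcritical or energy-supercritical. We know of no earlier construction of an open set of blow-up solutions of \eqref{nnls} outside the integrable case.

\subsubsection*{Methods}
The profile in (I) is the leading term of a Painlev\'e expansion \cite{WTC}. Convergence of such expansions for analytic solutions, and stability of blow-up for wave equations, are treated by Fuchsian methods in \cite{Ki}. Blow-up caused by complex singularities reaching the real axis is known for exactly solvable equations \cite{Bi,PS}, and has been studied asymptotically and numerically for the heat equation \cite{FKW}. The difficulty here is that a Sobolev perturbation has no continuation to complex $x$, while on $\R^d$ the linearized potential has size $(T-t)^{-2}$.

We replace the missing continuation by a family of exact solutions, holomorphic in a parameter that plays the role of a complex translation of $(t,x)$. Its initial values are almost analytic extensions in the sense of \cite{MS}. The extent to which the parameter fails to be a translation is measured by a solution of the linearized equation. The key step is Lemma \ref{lem:W}. The derivative of the linearized solution operator with respect to an imaginary shift $y$ is essentially its commutator with $\partial_{x_1}$, which the smoothing estimate of Kenig, Ponce and Vega \cite{KPV} controls. The operator therefore grows only like a power of $1/y$. After this the equation can be integrated as an ordinary differential equation in $y$, using Cauchy estimates in the manner of Nagumo \cite{Na}. The blow-up time, point and direction are selected topologically, as is usual in blow-up constructions \cite{MZ}.

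\subsubsection*{Organization of the paper}
Section \ref{sec:family} introduces the model singularities and the family of translates. Section \ref{sec:blowup} contains the main estimates, which lead to Theorems \ref{thm:local} and \ref{thm:stable}. Section \ref{sec:generic} proves Theorem \ref{thm:generic}, using travelling waves constructed in Appendix \ref{app}.

\section{Complex translates of a solution}\label{sec:family}

\subsection{The local system}
Put $r(t,x)=\bar q(t,-x)$ and $u=(q,r)^T$, and let $\sigma_1,\sigma_3$ be the Pauli matrices. Then
\begin{equation}\label{sys}
Lu\coloneqq i\sigma_3u_t+\Delta u=F(u),\qquad F(u)\coloneqq-f(qr)\,u .
\end{equation}
We study \eqref{sys} with $q$ and $r$ independent. Its flow commutes with $u^\sharp(x)=\sigma_1\overline{u(-x)}$, and we identify solutions of \eqref{nnls} with solutions of \eqref{sys} such that $u=u^\sharp$. The system is invariant under rigid motions and under $u\mapsto e^{\vartheta\sigma_3}u$, $\vartheta\in\C$. Holomorphic solutions can also be boosted:
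\begin{equation}\label{boost}
u\mapsto e^{i(cx_1/2-c^2t/4)\sigma_3}u(t,x_1-ct,x'),\qquad c\in\C .
\end{equation}
Here and below $x=(x_1,x')$. For $d=1$ everything involving $x'$ is to be omitted.

For an integer $s>d/2+2$ and $\Omega\subset\R^d$ set
\[
\|u\|_{X^s(\Omega)}=\|u\|_{L^\infty(\Omega)}+\|\nabla u\|_{H^{s-1}(\Omega)},\qquad
[u]_{s,\Omega}=\|u\|_{X^s(\Omega)}+\|F(u)\|_{L^2(\Omega)} .
\]
The energy space $\cE^s=\{u:[u]_{s,\R^d}<\infty\}$ carries the metric $\|u-v\|_{X^s}+\|F(u)-F(v)\|_{L^2}$ (cf.\ \cite{Ga,Gr}). It contains $H^s$ and is invariant under adding elements of $H^s$. We give $\cE^\infty=\bigcap_s\cE^s$ the topology generated by all these metrics. We will use Moser's inequality
\begin{equation}\label{moser}
\|\nabla F(u)\|_{H^{s-1}}\le C(1+\|u\|_{L^\infty})^{2p}\|\nabla u\|_{H^{s-1}} .
\end{equation}

\begin{proposition}[local theory]\label{prop:lwp}
Each $u_0\in\cE^s$ generates a unique maximal solution $u\in u_0+C([0,T_{\max}),H^s)$ of \eqref{sys}. The lifespan is bounded below in terms of $[u_0]_{s,\R^d}$, and $u$ is unbounded if $T_{\max}<\infty$. On compact subintervals, $u$ depends continuously on $u_0\in\cE^s$ and holomorphically on $H^s$ perturbations of $u_0$.
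\end{proposition}

\begin{proof}
The Duhamel equation for $v=u-u_0$ has the free term $(e^{it\sigma_3\Delta}-1)u_0$. This is a Fourier multiplier applied to $\nabla u_0$, and it lies in $C(\R,H^s)$. The map $v\mapsto F(u_0+v)$ is a polynomial on $H^s$, so the contraction principle applies. The continuation criterion follows from \eqref{moser} and Gronwall's inequality.
\end{proof}

On $I\times\R^d$, where $I$ is an interval of length at most $1$ with an endpoint $t_0$, let
\[
Y=L^1_{x_1}L^2_{t,x'},\qquad Z=L^\infty_{x_1}L^2_{t,x'},\qquad \cH=H^{1/2}_{x_1}L^2_{x'} .
\]
The smoothing estimates of \cite{KPV} (see also \cite[Section 4.2]{LP}) are
\[
\bigl\||\partial_1|^{1/2}e^{it\Delta}w_0\bigr\|_Z\le C\|w_0\|_{L^2},\qquad
\Bigl\|\partial_1\int_{t_0}^te^{i(t-t')\Delta}g(t')\,dt'\Bigr\|_Z\le C\|g\|_Y,
\]
together with the dual of the first one. Frequencies $|\xi_1|\le1$ are handled by Bernstein's inequality. Thus, if $Lw=g_1+g_2$,
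\begin{equation}\label{kpv}
\|w\|_Z+\|\partial_1w\|_Z+\|w\|_{L^\infty\cH}\le C_*\bigl(\|w(t_0)\|_\cH+\|g_1\|_Y+\|g_2\|_{L^1\cH}\bigr).
\end{equation}

\subsection{Poles}
Put $m=1/p$ and $N(t,x)=|t|+|x_1|+|x'|^2$, also for complex arguments. Fractional powers are taken with a cut along $i[0,\infty)$. A triple $(a,b,Q)$ is \emph{admissible} if $a\in\C^2$, $b\in\C$, $Q$ is a complex symmetric matrix of order $d-1$, and
\begin{equation}\label{adm}
f_p(a_1a_2)^p=-m(m+1),\qquad \Im b>0,\qquad \Im Q<0 .
\end{equation}
We then write $\Sigma_0(t,x)=x_1+bt+x'\cdot Qx'$. For real $x$ and $t\le0$ we have $\Im\Sigma_0\le0$ and $|\Sigma_0|\asymp N$. We speak of poles below, although for $p>1$ they are branch points.

\begin{definition}\label{def:pole}
(i) A solution of \eqref{sys} \emph{has a pole at} $(T,x_*)$ if, for some orthogonal matrix $O$ and some admissible triple,
\begin{equation}\label{profile}
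u(T+t,x_*+Ox)=\Sigma_0(t,x)^{-m}\bigl(a+\mathrm O(N^{m/4})\bigr)\quad\text{as }(t,x)\to0,\ t<0 .
\end{equation}
A solution of \eqref{nnls} \emph{blows up by poles} if it has a pole at some $(T_{\max},x_*)$ and stays bounded outside every neighborhood of $\{x_*,-x_*\}$.

(ii) Let $\Sigma=\Sigma_0+\mathrm O(N^{3/2})$ be holomorphic near $0\in\C^{1+d}$, with $(a,b,Q)$ admissible. A \emph{model pole} is a holomorphic solution $u^0$ of \eqref{sys} on the part of a neighborhood of $0$ where $\Sigma\notin i[0,\infty)$, such that $\Sigma^mu^0\to a$ as $(t,x)\to0$.
\end{definition}

\begin{proposition}[existence of model poles]\label{prop:germ}
Model poles exist for all $d$ and $f$.
\end{proposition}

\begin{proof}
Choose $a_1=a_2$ as in \eqref{adm}. We solve the radial equation
\[
\Phi''+\frac{d-1}{i+z}\,\Phi'+f(\Phi^2)\Phi=0
\]
in the form $\Phi=a_1z^{-m}(1+v)$, $z=e^w$, on the half-strip $\Re w<w_0$, $|\Im w|<2\pi$. It becomes
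\[
(\partial_w+1)(\partial_w-2m-2)v=m(m+1)\bigl[(1+v)^{2p+1}-1-(2p+1)v\bigr]+\mathrm O(|z|^m).
\]
The last term is a polynomial in $v,\partial_wv$ with coefficients $\mathrm O(|z|^m)$. Invert the first factor by integrating from $-\infty$, and the second by integrating from $w_0$. Both inverses are bounded, uniformly in $w_0$, on holomorphic functions with the norm $\sup|z|^{-m/2}|g|$. For $w_0$ very negative we get a contraction on the set $|v|+|\partial_wv|\le|z|^{m/2}$.

Let $\Sigma=((x_1+it+i)^2+x'\cdot x')^{1/2}-i$, with the root near $i$. By \eqref{boost} with $c=-i$, the function $e^{(x_1/2+it/4)\sigma_3}\Phi(\Sigma)(1,1)^T$ is a model pole with $b=i$ and $Q=-\frac i2\,\mathrm{Id}$.
\end{proof}

\subsection{The family of translates}\label{ssec:family}
Fix a model pole $u^0$ and a sufficiently small $R>0$. A constant is \emph{structural} if it depends only on $f,d,u^0,R$. Put $s_0=2d+6$ and $s=s_0+2k+2$, where the structural integer $k$ is fixed in Lemma \ref{lem:W}. We study the solution $u$ with $u(-\lambda)=u_0$ under the following hypothesis.

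\begin{assumption}[on the initial data]\label{ass}
We have $u_0\in\cE^s$ and
\[
\|u_0-u^0(-\lambda,\cdot)\|_{H^s(|x|<4R)}\le\varepsilon,\qquad [u_0]_{s,\{|x|>R\}}\le M .
\]
\end{assumption}

Here $M$ is arbitrary. An auxiliary number $h>0$ is taken small in terms of $M$, then $\lambda$ small in terms of $h$, and then $\varepsilon$ small in terms of $\lambda$. The letter $C$ and the symbol $\mathrm O$ may depend on $M$, but not on $h,\lambda,\varepsilon$ or the parameters introduced next. The numbers $c_0,\dots,c_3$ are small structural constants.

The unknown blow-up time, point and direction are encoded by $P=(T,x_*,\nu)\in\R\times\R^d\times\R^{d-1}$ in
\[
\cP=\bigl\{|T|,|x_{*1}|\le c_3\lambda,\ \ |x_*'|,|\nu|\le c_3\sqrt\lambda\bigr\}.
\]
Set
\[
O_\nu=\exp\begin{pmatrix}0&\nu^T\\-\nu&0\end{pmatrix},\quad g_P(t,x)=(t+T,x_*+O_\nu x),\quad t_0=-\lambda-T,\quad I=[t_0,0].
\]
On $\C^{1+d}$ the rotation $O_\nu$ acts in the space variables. The complex translations range over
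\[
D=\bigl\{\zeta=(\tau,-iy,\eta):\ 0<y\le h,\ \ \ell\coloneqq c_0^{-1}(|\tau|+|\eta|^2)\le y\bigr\},\qquad \tau\in\C,\ \eta\in\C^{d-1}.
\]
We call $y$ the \emph{depth}. For real $x$, $t\le0$ and $\zeta\in D$ put $S=\Sigma_0((t,x)+\zeta)$. Then $S=\Sigma_0(t,x)-iy+\mathrm O(\sqrt{c_0}\,(N+y))$, so
\begin{equation}\label{geom}
|S|\asymp\operatorname{dist}(S,i[0,\infty))\asymp N+y .
\end{equation}
For $|x|\le4R$ and small $|t|$ the same holds with $\Sigma$ in place of $\Sigma_0$. At $t=-\lambda$ it also holds with $O_\nu\zeta$ in place of $\zeta$, since this changes $S$ by $\mathrm O(c_3(N+y))$.

Let $\cT[u](x;\zeta)=\sum_{|\beta|\le k}\zeta^\beta\partial_{t,x}^\beta u(-\lambda,x)/\beta!$, with time derivatives computed from \eqref{sys}. Take $\chi\in C_c^\infty(|x|<3R)$ equal to $1$ for $|x|\le2R$. Let $\mathbf U(t,x;\zeta)$ be the solution of \eqref{sys} with
\begin{equation}\label{data}
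\mathbf U(-\lambda,x;\zeta)=\cT[u](x;\zeta)+\chi(x)\bigl(u^0((-\lambda,x)+\zeta)-\cT[u^0](x;\zeta)\bigr).
\end{equation}
The right side equals $u_0$ at $\zeta=0$. It is holomorphic in $\zeta$, with values in $u_0+H^{s_0}$, near the compact set $\bigcup_\nu O_\nu\overline D$. Finally define
\[
U(t,x;\zeta)=\mathbf U(g_P(t,x);O_\nu\zeta),\qquad W_j=(\partial_{\zeta_j}-\partial_j)U,\quad j=0,\dots,d,
\]
where $\partial_0=\partial_t$. Then $U$ solves \eqref{sys}, and each $W_j$ solves $LW_j=VW_j$ with $V=F'(U)$. If $U$ were a true complex translate of $u\circ g_P$, then $W=(W_j)$ would vanish.

We use the weight $\omega=N+y$ for $|x|\le R$, and $\omega=1$ for $|x|>R$.

\begin{lemma}[initial time and largest depth]\label{lem:data}
There are a structural $K_0\ge1$, a number $K_1=K_1(M)\ge1$, and numbers $\epsilon_h\ge h^{m/4}$ tending to $0$ with $h$, such that the following holds for $P\in\cP$ and $\zeta\in D$.
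\begin{enumerate}[\rm(i)]
\item $\|U(t_0)\|_{X^{s_0}}\le Cy^{-m-s_0}$ and $\|W(t_0)\|_{H^{s_0-2}}\le Cy^{k/2}$.
\item $U(t_0,0;\zeta)=\Sigma_0\bigl(g_P((t_0,0)+\zeta)\bigr)^{-m}(a+\mathrm O(\epsilon_h))$.
\item Let $K=K_0$ for $|x|\le R$ and $K=K_1$ otherwise. If $y=h$, then $U$ exists on $I$ and $|\partial_1^jU|\le K\omega^{-m-j}$ for $j=0,1,2$. If also $N\le\sqrt h$, then
\[
|S^mU-a|+|S^{m+1}\partial_1U+ma|\le\epsilon_h .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The datum \eqref{data} has Taylor polynomial $\cT[u]$ at $\zeta=0$, and $u$ solves \eqref{sys}. Hence, at $t=-\lambda$, the holomorphic functions of $\zeta$
\[
(\partial_{\zeta_j}-\partial_j)\mathbf U\quad(j\ge1),\qquad
i\sigma_3(\partial_\tau-\partial_t)\mathbf U=i\sigma_3\partial_\tau\mathbf U+\Delta\mathbf U-F(\mathbf U)
\]
vanish to order $k$ at $0$.

On $|x|>R$ these functions are bounded by $C$ in $H^{s_0-2}$, for $\zeta$ in a ball of structural radius. By the Schwarz lemma they are $\mathrm O(|\zeta|^k)$ there. Also $[\mathbf U(-\lambda)]_{s_0,\{|x|>R\}}\le C$.

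On $|x|<2R$ the datum is the exact solution $u^0((-\lambda,x)+\zeta)$ plus $\cT[u-u^0]$. The latter is at most $C_\lambda\varepsilon$ in $H^{s_0}$. So there the same functions are at most $C_\lambda\varepsilon|\zeta|^k$. We choose $\varepsilon$ with $C_\lambda\varepsilon\le\lambda$. Since $|\zeta|\le C\sqrt y$, the bound on $W(t_0)$ follows. The bound on $U(t_0)$ and (ii) follow from \eqref{geom}, Definition \ref{def:pole} and Cauchy's estimates for $u^0$.

For $y=h$ the data are bounded in $\cE^{s_0}$ independently of $\lambda$, and $|I|\le2\lambda$. Thus $U(t)-U(t_0)\to0$ in $W^{2,\infty}$ as $\lambda\to0$. In particular $U-u^0((t,x)+\zeta)\to0$ in $C^2(|x|\le R)$, uniformly in $t,P,\zeta$. Now (iii) follows from Cauchy's estimates as well.
\end{proof}

\section{Blow-up analysis}\label{sec:blowup}

\subsection{Bootstrap assumptions}
We argue by continuity in the depth. Let $\cA$ be the set of $(y_*,P)\in(0,h]\times\cP$ such that, for all $\zeta\in D$ with $y\ge y_*$, the solution $U$ exists on $I$ and
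\begin{subequations}\label{boot}
\begin{alignat}{2}
|S^mU-a|&\le c_1&&\quad\text{where }N\le\sqrt h,\label{B1}\\
|\partial_1^jU|&\le3K\omega^{-m-j},\quad j=0,1,&&\quad\text{where }N\ge\sqrt h .\label{B2}
\end{alignat}
\end{subequations}
By Lemma \ref{lem:data}, $\{h\}\times\cP\subset\cA$. By Proposition \ref{prop:lwp}, $\cA$ is closed in $(0,h]\times\cP$. For the same reason, a point of $\cA$ lies in its relative interior $\cA^\circ$ if \eqref{boot} holds with $c_1/2$ and $2K$ in place of $c_1$ and $3K$. Rotations cause no trouble at infinity, since the bounds are constant for $|x|>R$.

In Sections \ref{ssec:global} and \ref{ssec:pointwise} we fix $(y_*,P)\in\cA$ and consider depths $y\ge y_*$.

\subsection{Global estimates}\label{ssec:global}
Take $\chi_0\in C_c^\infty(|x|<R)$ with $0\le\chi_0\le1$ and $\chi_0=1$ for $|x|\le R/2$. Put $n_1=6s_0$.

\begin{lemma}[polynomial bounds]\label{lem:poly}
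$\|U\|_{L^\infty X^{s_0}}\le Cy^{-n_1}$.
\end{lemma}

\begin{proof}
By \eqref{boot}, $|U|\le Cy^{-m}$. Let $\Theta=1+\|\nabla U\|_{L^\infty H^{s_0-1}}$, which is finite. By \eqref{moser}, $\chi_0F(U)$ is at most $Cy^{-3}$ in $L^2$ and at most $Cy^{-3}\Theta$ in $H^{s_0}$. It has bounded support, so \eqref{kpv}, used in each coordinate direction, shows that its Duhamel integral obeys the same bounds in $H^{1/2}$ and $H^{s_0+1/2}$. We interpolate between these.

The term $(1-\chi_0)F(U)$ does not change if $U$ is cut off to $|x|\ge R/4$, where $|U|\le C$. By \eqref{moser} its gradient is at most $C\Theta$ in $H^{s_0-1}$. Altogether
\[
\Theta\le Cy^{-m-s_0}+Cy^{-3}\Theta^{1-1/(2s_0)}+C\lambda\Theta,
\]
which gives the claim.
\end{proof}

\begin{lemma}[the parameter acts as a translation]\label{lem:W}
There is a structural $k$ such that $\|W\|_{L^\infty W^{2,\infty}}\le y^{3n_1}$.
\end{lemma}

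\begin{proof}
Fix $\tau,\eta$ and let $y$ vary. Let $\cR g$ be the solution of $(L-V)w=g$ with $w(t_0)=0$, and put $\Lambda(y)=1+\|\cR\|_{Y\to Z}$. This is locally bounded in $y$, by \eqref{kpv} and Gronwall's inequality.

\emph{Step 1: consequences of a bound on $\Lambda$.}
By \eqref{boot}, $|V|\le C_1(|x_1|+y)^{-2}$ for $|x|\le R$, with $C_1$ structural. Hence
\begin{equation}\label{Vs}
\|\chi_0Vw\|_Y\le2C_1y^{-1}\|w\|_Z .
\end{equation}
The function $V_r=(1-\chi_0)V$ and its $x_1$-derivative are bounded by $C$, so $V_r$ is a bounded multiplier on $\cH$. As $\lambda$ is small, \eqref{kpv} holds for $L-V_r$ with constant $2C_*$. At $y=h$ the same argument applies to $L-V$. Therefore, with a structural $C_0$ that does not depend on $k$,
\begin{equation}\label{dR}
\Lambda(h)\le C_0,\qquad \|\partial_1\cR\|_{Y\to Z}+\|\cR\partial_1\|_{Y\to Z}\le C_0\,y^{-1}\Lambda(y).
\end{equation}
For $\partial_1\cR$, write $(L-V_r)\cR g=g+\chi_0V\cR g$ and use \eqref{Vs}. For $\cR\partial_1$, apply the same argument to the transpose of $\cR$. That is the backward solution operator of $-i\sigma_3\partial_t+\Delta-V^T$, and it has the same norm from $Y$ to $Z$.

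Now let $(L-V)w=g_1+g_2$, and let $w_1$ solve the same problem with $V_r$ in place of $V$. Then $w=w_1+\cR(\chi_0Vw_1)$, which bounds $\|w\|_Z$. Using \eqref{Vs} and \eqref{kpv} for $L-V_r$ once more, we get
\begin{equation}\label{lin}
\|w\|_Z+\|w\|_{L^\infty\cH}\le Cy^{-2}\Lambda\bigl(\|w(t_0)\|_\cH+\|g_1\|_Y+\|g_2\|_{L^1\cH}\bigr).
\end{equation}
Apply \eqref{lin} successively to $(L-V)\partial_x^\beta W=[\partial_x^\beta,V]W$ for $|\beta|=0,\dots,d+3$. By Lemma \ref{lem:poly}, $\|V\|_{W^{d+4,\infty}}$ is bounded by a power of $1/y$. With Lemma \ref{lem:data}(i) and Sobolev embedding this gives
\begin{equation}\label{Wbound}
\|W\|_{L^\infty W^{2,\infty}}\le Cy^{k/2-n_2}\Lambda^{n_2},
\end{equation}
where $n_2$ depends only on $d$ and $p$.

\emph{Step 2: the growth of $\Lambda$.}
For a test function $g$, differentiate $(L-V)\cR g=g$ in $y$ and in $x_1$:
\[
\partial_y\cR g=\cR\bigl[(\partial_yV)\cR g\bigr],\qquad \partial_1\cR g-\cR\partial_1g=\cR\bigl[(\partial_1V)\cR g\bigr].
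\]
Since $\partial_y=-i\partial_{\zeta_1}$, we have $\partial_yV=-i\partial_1V-iF''(U)W_1$. Thus
\begin{equation}\label{comm}
\partial_y\cR g=-i(\partial_1\cR g-\cR\partial_1g)-i\cR\bigl[(F''(U)W_1)\cR g\bigr].
\end{equation}
Estimate the first term by \eqref{dR}. Estimate the second by \eqref{Wbound} and two applications of \eqref{lin}, placing the bracket in $L^1\cH$. We see that $\Lambda$ is continuous and, after increasing $n_2=n_2(d,p)$,
\[
\Lambda(y)\le C_0+\int_y^h\Bigl(\frac{C_0}{y'}\Lambda(y')+C(y')^{k/2-n_2}\Lambda(y')^{n_2}\Bigr)dy' .
\]
Fix $k$ with $k/2\ge n_2(C_0+2)+3n_1+1$. As long as $\Lambda(y')\le2C_0(h/y')^{C_0+1}$, the second term in the integrand is at most $1\le\Lambda/y'$, because $h$ is small. Gronwall's inequality then gives $\Lambda(y)\le C_0(h/y)^{C_0+1}$. By continuity this bound holds at all depths considered, and \eqref{Wbound} finishes the proof.
\end{proof}

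\subsection{Pointwise estimates}\label{ssec:pointwise}
The last two lemmas let us replace $\partial_1$ by $i\partial_y$. In each such replacement below the error is $\mathrm O(y^4)$ and is absorbed. Integration in $y$ is at fixed $t,x,\tau,\eta$. Put
\[
\alpha=1-\frac m4,\qquad\gamma=\frac1{n_1},\qquad\delta=1-\frac\ell y,\qquad \mu=y^{-\alpha}\delta^{\gamma-1}+\frac{\epsilon_h}h .
\]
Both $\mu$ and $1/\omega$ are nonincreasing in $y$. Splitting the integrals at twice the lower limit gives
\begin{equation}\label{int}
\int_y^h(y')^{-1-\alpha}\delta(y')^{\gamma-2}\,dy'\le C\mu(y),\qquad\int_\ell^h\mu\,dy\le C\epsilon_h .
\end{equation}

\subsubsection{Reduction to an ordinary differential equation}
Let $j=0$, or let $j=1$ and $N\ge\sqrt h$. We claim that
\begin{align}
|\partial_1^j(\partial_1^2U-F(U))|&\le C\omega^{-m-j}y^{-1-\alpha}\delta^{\gamma-2},\label{ode}\\
|\partial_1^{j+1}U|&\le C\omega^{-m-j}(\omega^{-1}+\mu).\label{grad}
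\end{align}
Indeed, $g=\partial_1^jU$ and its derivatives are holomorphic in $(\tau,\eta)$, and $|g|\le C\omega^{-m-j}$ for $\ell\le y$. Apply Cauchy's estimates with radii comparable to $\delta y$ in $\tau$ and $\delta\sqrt y$ in $\eta$. Exchange one derivative at a time by Lemma \ref{lem:W}. This gives
\[
|\partial_tg|+|\nabla_{x'}^2g|\le C\omega^{-m-j}y^{-1}\delta^{-2}.
\]
By Lemma \ref{lem:poly} and \eqref{sys}, the left side is also at most $Cy^{-n_1}$. The geometric mean of these bounds, with weights $1-\gamma/2$ and $\gamma/2$, gives \eqref{ode} through \eqref{sys}.

Since $|\partial_1^jF(U)|\le C\omega^{-m-j-2}$, \eqref{ode} bounds $\partial_y\partial_1^{j+1}U$. Integrating from depth $h$ with Lemma \ref{lem:data}(iii) and \eqref{int} gives \eqref{grad}.

\subsubsection{Outer region $N\ge\sqrt h$}
Here $\omega^{-1}\le h^{-1/2}\le\mu$. One more integration shows that $\partial_1^jU$ differs from its value at depth $h$ by at most $C\epsilon_h\omega^{-m-j}$. So \eqref{B2} holds with $2K$.

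\subsubsection{Inner region $N\le\sqrt h$}
Write $U=(q,r)^T$, and let a prime on a function denote $\partial_1$. By \eqref{B1} we can write
\[
q=a_1\psi^{-m}e^{\vartheta},\qquad r=a_2\psi^{-m}e^{-\vartheta},\qquad\psi=S+\phi,
\]
with $\phi/S$ and $\vartheta$ small and holomorphic in $\zeta$. At depth $h$ both are $\mathrm O(\epsilon_h)$. By Lemmas \ref{lem:poly} and \ref{lem:W},
\begin{equation}\label{exch}
(\partial_{\zeta_j}-\partial_j)(\phi,\vartheta)=\mathrm O(y^4),\qquad\nabla_x(\partial_{\zeta_j}-\partial_j)(\phi,\vartheta)=\mathrm O(y^4).
\end{equation}

\begin{lemma}[first integrals]\label{lem:inner}
We have $|\partial_y\phi|+|\phi'|\le C\omega\mu$ and $|\partial_y\vartheta|+|\vartheta'|\le C\mu$.
\end{lemma}

\begin{proof}
Let $G(\rho)=\int_0^\rho f$, $J=qr'-rq'$ and $H=q'r'+G(qr)$. By \eqref{adm},
\begin{equation}\label{JH}
\frac J{qr}=-2\vartheta',\qquad\frac H{qr}=\frac{m^2}{\psi^2}\bigl(\psi'^2-1+\mathrm O(\omega^{2m})\bigr)-\vartheta'^2 .
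\end{equation}
At depth $h$, Lemma \ref{lem:data}(iii) gives $\psi'=1+\mathrm O(\epsilon_h)$, $|J|\le C\epsilon_h\omega^{-2m-1}$ and $|H|\le C\epsilon_h\omega^{-2m-2}$.

With $(e_1,e_2)^T=U''-F(U)$ we have $J'=qe_2-re_1$ and $H'=r'e_1+q'e_2$. Integrating in $y$ with \eqref{int}--\eqref{grad} yields
\[
|J|\le C\omega^{-2m}\mu,\qquad|H|\le C\omega^{-2m}\mu(\omega^{-1}+\mu).
\]
Since $\omega^{2m}\le\omega^{1-\alpha}\le\omega\mu$, \eqref{JH} gives
\[
|\vartheta'|\le C\mu,\qquad|\psi'^2-1|\le C(\omega\mu+\omega^2\mu^2).
\]
Where $\omega\mu$ exceeds a fixed positive constant, this implies $|\psi'-1|\le C\omega\mu$. Suppose instead that $\omega\mu$ is small at depth $y$. Treating $y'\le2y$ and $y'\ge2y$ separately, we find
\[
(\omega\mu)(y')\le2(\omega\mu)(y)+3\epsilon_h,\qquad y\le y'\le h.
\]
So $\psi'^2$ stays near $1$ on this whole segment, and $\psi'$ stays near $+1$. Again $|\psi'-1|\le C\omega\mu$. As $\phi'=\psi'-1$, the lemma follows from \eqref{exch}.
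\end{proof}

By \eqref{int} we obtain $|\vartheta|\le C\epsilon_h$. To control $\phi$ we use the convex sets
\[
\mathcal K_y=\{(t,x,\tau,\eta):\ t\in I,\ N(t,x)\le y,\ \ell\le y/2\},
\]
which increase with $y$. Put $\mu_0=y^{-\alpha}+\epsilon_h/h$. On $\mathcal K_y$, at depth $y$, Lemma \ref{lem:inner} and Cauchy's estimates give
\begin{equation}\label{core}
y^{-1}\bigl|\partial_\tau^l\partial_\eta^\beta(\partial_y\phi,\phi')\bigr|+\bigl|\partial_\tau^l\partial_\eta^\beta(\partial_y\vartheta,\vartheta')\bigr|\le C_{l,\beta}\,y^{-l-|\beta|/2}\mu_0 .
\end{equation}
At depth $h$, $\partial_\tau\phi$ and $\partial_\eta^2\phi$ are $\mathrm O(\epsilon_h)$ on $\mathcal K_h$ by Cauchy's estimates. Integrating \eqref{core} and using \eqref{exch}, we get
\begin{equation}\label{second}
|\partial_t\phi|+|\partial_\tau\phi|+|\phi'|+|\nabla^2_{x',\eta}\phi|\le C\epsilon_h\qquad\text{on $\mathcal K_y$ at depth }y.
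\end{equation}
The only quantities still uncontrolled are
\[
\Xi(y,P)=\bigl(y^{-1}\phi,\ y^{-1/2}\partial_\eta\phi\bigr)\big|_{(t,x,\tau,\eta)=0}\in\C^d .
\]
The map $\Xi$ is continuous on $\cA$. In the maximum norm, \eqref{core} gives
\begin{equation}\label{Xi}
|\Xi(y',P)|\le|\Xi(y,P)|+C\int_y^{y'}\mu_0\le|\Xi(y,P)|+C\epsilon_h,\qquad y\le y'\le h .
\end{equation}

\begin{lemma}[closing the bootstrap]\label{lem:close}
If $(y_*,P)\in\cA$ and $|\Xi(y_*,P)|\le c_2$, then $(y_*,P)\in\cA^\circ$.
\end{lemma}

\begin{proof}
Take a point of the inner region at depth $y$, and let $y'=\min(2\omega,h)$. By Lemma \ref{lem:inner}, the values of $\phi$ at depths $y$ and $y'$ differ by at most $C\epsilon_h\omega$. If $y'=h$, the latter value is $\mathrm O(\epsilon_h\omega)$. Otherwise the point lies in $\mathcal K_{y'}$. Then Taylor's formula, \eqref{exch}, \eqref{second} and \eqref{Xi} bound that value by $(C_dc_2+C\epsilon_h)y'$, where $C_d$ depends only on $d$.

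By \eqref{geom} and $|\vartheta|\le C\epsilon_h$, \eqref{B1} holds with $c_1/2$ for a structural choice of $c_2$. We have already improved \eqref{B2}.
\end{proof}

\subsection{Choice of the parameters}
Let $(y,P)\in\cA$ with $y\ge2\lambda$. Then $(t_0,0,\tau,\eta)\in\mathcal K_y$ whenever $\ell\le y/2$. With $z=(t_0,0)+\zeta$, Lemma \ref{lem:data}(ii) gives
\[
\phi(t_0,0;\zeta)=\Sigma_0(g_Pz)-\Sigma_0(z)+\mathrm O(\epsilon_hy)=\Gamma_1+\Gamma_2\cdot\eta+\mathrm O(\epsilon_hy),
\]
where
\[
\Gamma_1=bT+x_{*1}+x_*'\cdot Qx_*',\qquad\Gamma_2=\nu+2Qx_*' .
\]
By \eqref{second} the same formula holds at $t=0$. Cauchy's estimate in $\eta$ then gives
\begin{equation}\label{XiGamma}
\Xi(y,P)=(y^{-1}\Gamma_1,\ y^{-1/2}\Gamma_2)+\mathrm O(\epsilon_h).
\end{equation}
For small $c_3$ this is at most $c_2$. Lemma \ref{lem:close} and connectedness show that $[2\lambda,h]\times\cP\subset\cA^\circ$.

Since $\Im b\neq0$ and $\Im Q$ is invertible, $P\mapsto(\Gamma_1,\Gamma_2)$ is a diffeomorphism $\R^{2d}\to\C^d$ that fixes $0$. Scale $T,x_{*1}$ by $\lambda$ and $x_*',\nu$ by $\sqrt\lambda$. Then $\cP$ and the main term of $\Xi(2\lambda,\cdot)$ no longer depend on $\lambda$. Hence $\Xi(2\lambda,\cdot)$ has degree $\pm1$ on $\cP$, and its size on $\partial\cP$ is at least a structural constant.

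Consider the zeros of $\Xi$ in $\cA\cap\{y\le2\lambda\}$. They lie in $\cA^\circ$ by Lemma \ref{lem:close}. They avoid $\partial\cP$ by \eqref{Xi} with $y'=2\lambda$. For each $y_*>0$, those with $y\ge y_*$ form a compact set. By homotopy invariance of the degree on varying domains \cite{LS}, $\Xi(y,\cdot)$ has degree $\pm1$ on every slice of $\cA^\circ$ with $y\le2\lambda$.

So there are zeros $(y_n,P_n)$ with $y_n\to0$, and we may assume $P_n\to P$. Since $\cA$ is closed, $(y,P)\in\cA$ for all $y\in(0,h]$. By \eqref{Xi},
\begin{equation}\label{Xilimit}
|\Xi(y,P)|\le C\int_0^y\mu_0 .
\end{equation}

\subsection{The profile}
Fix this $P$. From now on constants may depend on $h$, so that $\mu_0=\mathrm O(y^{-\alpha})$. Let $g$ be $\vartheta$, $\partial_\tau\phi$ or an entry of $\partial_\eta^2\phi$. From \eqref{core}, integration in $y$ and \eqref{exch}, we have on $\mathcal K_y$ at depth $y$
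\[
|\partial_yg|+|\partial_1g|+|\partial_tg|=\mathrm O(y^{-\alpha}),\qquad|\nabla_{x'}g|=\mathrm O(y^{1/2-\alpha}).
\]
Now put $\tau=\eta=0$. It follows that $g$ equals a constant up to $\mathrm O(y^{1-\alpha})$ for $N\le y$. Call these constants $\vartheta_*$, $b_1$ and $2Q_1$. By \eqref{second}, $b_1$ and $Q_1$ are small, so the triple $(e^{\vartheta_*\sigma_3}a,\,b+b_1,\,Q+Q_1)$ is admissible.

At depth $y=N(t,x)$, Taylor's formula and \eqref{Xilimit} give
\begin{equation}\label{final}
\phi=b_1t+x'\cdot Q_1x'+\mathrm O(N^{2-\alpha}),\qquad\vartheta=\vartheta_*+\mathrm O(N^{1-\alpha}).
\end{equation}
By Lemma \ref{lem:inner}, \eqref{final} remains true at all smaller depths.

As $y\to0$ the data \eqref{data} converge to $u_0$ in $\cE^{s_0}$. Therefore \eqref{boot} and \eqref{final} pass to $u\circ g_P$ for as long as it exists. By Proposition \ref{prop:lwp} it exists on $[t_0,0)$. This proves part (i) of the following theorem.

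\begin{theorem}[local stability of poles]\label{thm:local}
Let $u^0$ be a model pole and let $R>0$ be small. There is an integer $s$ such that, for every $M$ and all sufficiently small $\lambda>0$, there is $\varepsilon>0$ with the following properties.
\begin{enumerate}[\rm(i)]
\item Under Assumption \ref{ass}, the solution of \eqref{sys} with $u(-\lambda)=u_0$ has a pole at a point $(T,x_*)$ with $|T|\le\lambda/2$ and $|x_*|\le\sqrt\lambda$. On $[-\lambda,T)$ it is bounded outside every neighborhood of $x_*$.
\item Let $u_0=u_0^\sharp\in\cE^s$ and $|x^0|\ge10R$. Suppose that
\[
\|u_0(x^0+\cdot)-u^0(-\lambda,\cdot)\|_{H^s(|x|<4R)}\le\varepsilon,\qquad[u_0]_{s,\{|x-x^0|>R,\ |x+x^0|>R\}}\le M .
\]
Then the solution blows up by poles at $\pm(x^0+x_*)$ at time $T$, with the same bounds on $T$ and $x_*$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of \textup{(ii)}]
Center the construction at $x^0$. Let $\mathcal C(x;\tau,z)$, $z\in\C^d$, be the cutoff term in \eqref{data}, and add $\mathcal C(\cdot\,;\bar\tau,-\bar z)^\sharp$ to the datum. The family stays holomorphic and satisfies
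\[
\mathbf U(t,\cdot\,;\tau,z)^\sharp=\mathbf U(t,\cdot\,;\bar\tau,-\bar z).
\]
The map $(\tau,z)\mapsto(\bar\tau,-\bar z)$ preserves $D$ and the depth, and it commutes with $O_\nu$.

State Lemma \ref{lem:data}(iii) and \eqref{boot} only on the half-space of points closer to $x^0+x_*$ than to $-x^0-x_*$. The reflected bounds then hold on the other half-space, and near the dividing hyperplane both are the same constant. In Section \ref{ssec:global}, add to each cutoff its mirror image. This at most doubles the constant in \eqref{Vs}. The remaining arguments are pointwise in $(t,x)$ or take place near $x^0+x_*$, and they do not change.
\end{proof}

\begin{theorem}[stable blow-up]\label{thm:stable}
Let $d\ge1$ and let $f$ be any nonconstant real polynomial.
\begin{enumerate}[\rm(i)]
\item Let $q_1\in\cE^\infty$, for example $q_1=0$. There are $q_0\in q_1+C_c^\infty$ and an integer $s$ such that every solution of \eqref{nnls} with datum in some $\cE^s$ neighborhood of $q_0$ blows up by poles.
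\item Let $u=u^\sharp$ be a solution in $\cE^\infty$ on $[0,T)$. Suppose that near $(T,x^0)$ it coincides, up to a translation and an orthogonal transformation, with a model pole. Suppose also that $\sup_t[u(t)]_{s,\Omega}<\infty$ for all $s$, whenever $\Omega$ is the complement of a neighborhood of $\{x^0,-x^0\}$. Then, for some $s$, every solution of \eqref{nnls} with datum near $u(0)$ in $\cE^s$ blows up by poles. Its blow-up time and points tend to $T$ and $\pm x^0$ as the datum tends to $u(0)$.
\end{enumerate}
In both cases $\|q(t)\|_{L^\infty}\asymp(T_{\max}-t)^{-1/p}$.
\end{theorem}

\begin{proof}
(i) Take $u^0$ from Proposition \ref{prop:germ} and $|x^0|\ge10R$. Use a fixed cutoff, equal to $1$ on $|x-x^0|\le4R$ and supported in $|x-x^0|<5R$, to glue $u^0(-\lambda,\cdot-x^0)$ to the given datum. Do the reflected gluing near $-x^0$. The exterior norm in Theorem \ref{thm:local}(ii) is bounded uniformly in $\lambda$. For small $\lambda$ that theorem applies to a whole neighborhood of the glued datum.

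(ii) Choose $R$ small, and $M$ larger than the supremum of the exterior norm. For any small $\lambda$, Proposition \ref{prop:lwp} shows that nearby solutions satisfy the hypotheses of Theorem \ref{thm:local} at time $T-\lambda$. Use part (i) of that theorem if $x^0=0$, and part (ii) otherwise.

The rate follows from \eqref{profile}.
\end{proof}

\begin{remark}
The rate is the square of the self-similar rate $(T-t)^{-1/(2p)}$. The singular region has width $T-t$ in one direction and $\sqrt{T-t}$ in the others.
\end{remark}

\section{Generic blow-up on the line}\label{sec:generic}

\subsection{Small travelling waves with poles}
Let $d=1$, impose \eqref{bc}, and recall that $f(\rho_0)=0$. The phase space is
\[
\cX=\{q\in\cE^\infty:\ q\to q_\pm\text{ as }x\to\pm\infty\}\ \text{ if }\rho_0\ne0,\qquad\cX=H^\infty(\R)\ \text{ if }\rho_0=0,
\]
with the topology of $\cE^\infty$ or $H^\infty$, respectively. Put $u_+=(q_+,q_-)^T$, the limit of $u$ at $+\infty$.

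\begin{assumption}[on the nonlinearity]\label{ass:f}
$3f'(\rho_0)+\rho_0f''(\rho_0)\ne0$.
\end{assumption}

This always holds for $p=1$. For zero boundary conditions it says that the cubic term is present.

\begin{proposition}[small waves]\label{prop:waves}
Under Assumption \ref{ass:f} there is a sequence of solutions $w$ of \eqref{sys}, each defined on its own finite interval $[0,T)$, with the following properties.
\begin{enumerate}[\rm(i)]
\item Near one point $(T,x^0)$, $w$ is a translate of a model pole. Elsewhere it is smooth on $[0,T]\times\R$.
\item $w\to u_+$ as $x\to-\infty$ and $w\to e^{\vartheta_\infty\sigma_3}u_+$ as $x\to+\infty$, for some $\vartheta_\infty\in\C$. The convergence is exponential, with all derivatives, uniformly in $t$.
\item Along the sequence $\vartheta_\infty\to0$ and $w(0)\to u_+$ in $\cE^\infty$. If $\rho_0=0$, then $\vartheta_\infty=0$ and $w(0)\to0$ in $H^\infty$.
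\end{enumerate}
\end{proposition}

\begin{proof}
The construction is carried out in Appendix \ref{app}.
\end{proof}

\subsection{Superposition}
Let $v=v^\sharp$ be a solution on $[0,\infty)$ with $v(0)\in\cX$, and fix one of the waves $w$. Take a smooth $\chi_1$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For large $X_1,X_2$ put
\[
g=e^{-\vartheta_\infty\chi_1(x/X_1)\sigma_3}w-u_+,\qquad g_+=g(t,x-X_2),\qquad\tilde u=v+g_++g_+^\sharp .
\]
Then $g(t)\in H^\infty$ for $t<T$, so $\tilde u(0)\in\cX$. Below, ``in the limit'' means first $X_2\to\infty$ and then $X_1\to\infty$.

Given a neighborhood of $v(0)$, Proposition \ref{prop:waves}(iii) lets us choose $w$ so that $\tilde u(0)$ lies in this neighborhood in the limit. Here we use that $F$ commutes with $e^{\vartheta\sigma_3}$, so the slowly varying factor keeps $F(u_++g(0))$ small in $L^2$.

Let $R$ and $s$ be given by Theorem \ref{thm:local} for the model pole of $w$. Let $\Omega$ be the complement of the intervals of radius $R$ about $\pm(X_2+x^0)$. By Proposition \ref{prop:waves}(i) and (ii), there is $M$, independent of $t<T$, such that $[\tilde u(t)]_{s,\Omega}\le M-1$ in the limit. Fix $\lambda$ and $\varepsilon$ for this $M$.

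On $[0,T-\lambda]$ the function $\tilde u$ is bounded in $X^s$ uniformly in $X_1,X_2$. The error $L\tilde u-F(\tilde u)$ has two kinds of terms.
\begin{itemize}
\item Terms with a derivative of $\chi_1(x/X_1)$. They are $\mathrm O(1/X_1)$ in $H^s$.
\item Terms containing a product of components of $g_+$ and $v-u_+$, or of $g_+$ and $g_+^\sharp$, and the reflections of such terms. They tend to $0$ in $H^s$ as $X_2\to\infty$, uniformly in $t$.
\end{itemize}
Let $u$ be the exact solution with $u(0)=\tilde u(0)$. By Gronwall's inequality, in the limit $u$ exists on $[0,T-\lambda]$ and $u-\tilde u\to0$ in $H^s$ there. Also $\tilde u-w(t,\cdot-X_2)\to0$ in $H^s(|x-X_2-x^0|<4R)$.

So $u(T-\lambda)$ satisfies the hypotheses of Theorem \ref{thm:local}(ii) with strict inequalities. By Proposition \ref{prop:lwp} the same is true for all data near $u(0)$. Since the boundary of an open set is nowhere dense, we have proved the following.

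\begin{theorem}[generic blow-up]\label{thm:generic}
Let $d=1$ and let Assumption \ref{ass:f} hold. Let $\mathcal B$ be the interior of the set of $q_0\in\cX$ whose solutions blow up by poles. Then every $q_0\in\cX$ for which the solution of \eqref{ivp} exists for all $t\ge0$ lies on the boundary of $\mathcal B$. In particular such data are nowhere dense, and finite-time blow-up occurs on an open dense subset of $\cX$.
\end{theorem}

\begin{remark}
For $f(\rho)=2(\rho+A^2)$ and $q_\pm=\pm A$ this is the problem of \cite{BRS}. The regular kinks $A\tanh(Ax+i\varphi)$ are global solutions. So are all odd solutions, since they solve the defocusing NLS equation. Each of them is a limit of solutions that blow up stably.
\end{remark}

\begin{remark}
For zero boundary conditions Assumption \ref{ass:f} is necessary. If $f'(0)=0$, the nonlinearity is at least quintic, and Strichartz estimates give global solutions for all small $H^1$ data. It also matters that the topology has no spatial weights. For the NNLS equation, the global solutions of \cite{ZF,Ta} fill an open set in a weighted space.
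\end{remark}

\begin{remark}
We do not claim that every blow-up is by poles. It remains open whether $\mathcal B$ itself is dense in $\cX$. The exponent $s$ in Theorem \ref{thm:local} depends on the model pole, and we have not tried to optimize it.
\end{remark}

\appendix
\section{Proof of Proposition \ref{prop:waves}}\label{app}

Put
\[
G_0(n)=\int_0^nf(\rho_0+n')\,dn',\qquad c_*^2=-2\rho_0f'(\rho_0),\qquad\Pi(n)=-\frac{4(\rho_0+n)G_0(n)}{n^2}-c_*^2 .
\]
Then $\Pi$ is a polynomial of degree $p$ with leading coefficient $\Pi_p=-4f_p/(p+1)$. It satisfies $\Pi(0)=0$ and $\Pi'(0)=-\frac23(3f'(\rho_0)+\rho_0f''(\rho_0))\ne0$. We study
\begin{equation}\label{tw}
n'(z)^2=n^2\bigl(\varkappa^2+\Pi(n)\bigr)
\end{equation}
for complex $\varkappa\neq0$ with $|\varkappa|$ and $|\arg\varkappa|$ small.

\subsubsection*{The real line}
Let $n_\varkappa\sim-\varkappa^2/\Pi'(0)$ be the small root of $\varkappa^2+\Pi$. Let $n$ be the even solution of the second order equation obtained by differentiating \eqref{tw}, with $n(0)=n_\varkappa$. It satisfies \eqref{tw} and, by uniqueness, has no zeros.

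As $|\varkappa|,\arg\varkappa\to0$, the function $n(x/|\varkappa|)/n_\varkappa$ tends to $\operatorname{sech}^2(x/2)$ in $C^1$ on compact sets. Beyond a large fixed value of $|\varkappa|x$ we therefore have $n'/n=-\varkappa(1+\Pi(n)/\varkappa^2)^{1/2}$, with real part below $-|\varkappa|/2$. Hence
\begin{equation}\label{decay}
|\partial_x^jn(x)|\le C_j|\varkappa|^{2+j}e^{-|\varkappa x|/2},\qquad x\in\R .
\end{equation}

\subsubsection*{Singular points}
Separating variables shows that for large $\Re(\varkappa z)$, $n$ is a holomorphic function of $e^{-\varkappa z}$ vanishing at $0$. So $n$ is holomorphic and decays exponentially at both ends of any horizontal strip. If $n$ were entire, it would have period $2\pi i/\varkappa$ and be bounded, which is impossible. Let $|\Im z|<y_0$ be the largest strip of holomorphy, and let $z_0$ be a singular point with $\Im z_0=y_0$.

If $n$ were bounded along a sequence tending to $z_0$ in the strip, so would be $n'$. Cauchy's existence theorem would then continue $n$ past $z_0$. Hence $n\to\infty$. With $\xi=n^{-1/2}$, \eqref{tw} integrates to $z-z_0=\xi^p\,\Psi(\xi^2)$, where $\Psi$ is holomorphic and $\Psi(0)\ne0$. So $n$ extends to a disc about $z_0$ slit along $z_0+i[0,\infty)$, and there
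\begin{equation}\label{puiseux}
n=(z-z_0)^{-2m}(n_*+o(1)),\qquad\Pi_pn_*^p=4m^2 .
\end{equation}
The last relation is $f_pn_*^p=-m(m+1)$, as in \eqref{adm}. In particular the line $\Im z=y_0$ contains finitely many singular points.

\subsubsection*{Uniqueness of the singular point}
We show that for almost every $\varkappa$ there is only one. The distance between two adjacent ones is a nonzero real number of the form
\[
\int\frac{dn}{n\,\mathsf y},\qquad\mathsf y^2=\varkappa^2+\Pi(n).
\]
The path joins points at infinity of this curve and avoids $n=0$. There are countably many homotopy classes of such paths. Each gives a locally holomorphic function of $\varkappa$, which continues along any path avoiding a fixed finite set.

Continue it along a ray to infinity and substitute $n=\varkappa^{2/p}\tilde n$. The branch points converge to the simple roots of $1+\Pi_p\tilde n^p$, so the integral is $\mathrm O(1/\varkappa)$. Thus none of these functions is a nonzero constant. Each is therefore real and nonzero only on a null set. We let $\varkappa\to0$ outside these null sets, with $\varkappa^2\notin\R$.

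\subsubsection*{Nonzero background}
Choose $c$ with $c^2=c_*^2-\varkappa^2$ and $\Im c<0$. On the real line put
\[
\rho=\rho_0+n,\qquad\vartheta(x)=\int_{-\infty}^x\frac{icn}{2\rho},\qquad(q,r)^T=(\rho/\rho_0)^{1/2}e^{\vartheta\sigma_3}u_+ .
\]
Then $qr=\rho$ and $qr'-rq'=-icn$. From $\rho'^2=(qr'-rq')^2+4\rho q'r'$ and \eqref{tw} we get $q'r'+G_0(n)=0$. Differentiating these two relations and using $\rho'\not\equiv0$ gives
\[
q''-icq'+f(\rho)q=0,\qquad r''+icr'+f(\rho)r=0 .
\]
These equations are linear in $q$ and $r$, so $q$ and $r$ continue wherever $n$ does. Near $z_0$, $\vartheta'$ is bounded. By \eqref{puiseux}, $(z-z_0)^m(q,r)$ has a limit $a$ with $a_1a_2=n_*$.

Hence $w(t,x)=(q,r)^T(x-ct)$ satisfies (i) and (ii), with $T=y_0/|\Im c|$, $x^0=z_0+cT$ and $b=-c$. Property (iii) follows from \eqref{decay}, which gives $\vartheta=\mathrm O(|\varkappa|)$ and $\|n\|_{H^s}=\mathrm O(|\varkappa|^{3/2})$.

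\subsubsection*{Zero background}
Now $\Pi(n)=-4G_0(n)/n$, and $\Phi=n^{1/2}$ solves $\Phi''+f(\Phi^2)\Phi=\varkappa^2\Phi/4$. So $e^{i\varkappa^2t\sigma_3/4}\Phi(x)(1,1)^T$ solves \eqref{sys}. Let $w$ be its boost \eqref{boost} with $c=-i|\varkappa|/4$. The factors $e^{\pm|\varkappa|x/8}$ are dominated by the decay of $\Phi$. So (i) and (ii) hold as before, and $\|w(0)\|_{H^s}=\mathrm O(|\varkappa|^{1/2})$ gives (iii). \qed

\end{document}
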